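# The exact asymptotics of the cotype 2 constant of operators from $\ell_\infty^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_N$ be the largest ratio of the Rademacher cotype 2 constant to the $(2,1)$-summing norm of an operator on real $\ell_\infty^N$. Montgomery-Smith and Talagrand proved that $R_N\le C\ln\ln N$ and asked for the asymptotic behavior of $R_N$. Later work of Talagrand determines $R_N$ up to a constant factor. We prove that
$$R_N=\sqrt{\frac{\ln\ln N}{2\pi}}+o(1).$$
The same formula holds for operators of rank at most $N$ on arbitrary $C(K)$ spaces. The upper bound comes from a dimension-free inequality, which also gives the asymptotically best constant in Maurey's cotype $q$ theorem as $q\downarrow2$.

## 1. Introduction

All spaces are real, and $K$ denotes a compact Hausdorff space. The letters $C,c$ denote positive universal constants that may change from line to line. We write $|\cdot|_p$ for the $\ell_p$ norm, $p'$ for the conjugate exponent, and $\varepsilon=(\varepsilon_i)$ for a vector of independent random signs.

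For an operator $T:C(K)\to Y$, the Rademacher cotype $q$ constant $K^{(q)}(T)$ and the $(q,p)$-summing norm $\pi_{q,p}(T)$ are the least constants such that, for all finite families $(x_i)$,
$$\Big(\sum_i\|Tx_i\|^q\Big)^{1/q}\le K^{(q)}(T)\,\mathbb E\Big\|\sum_i\varepsilon_ix_i\Big\|_\infty,$$
$$\Big(\sum_i\|Tx_i\|^q\Big)^{1/q}\le \pi_{q,p}(T)\,\Big\|\Big(\sum_i|x_i|^p\Big)^{1/p}\Big\|_\infty .$$
As usual, $\pi_2=\pi_{2,2}$. Replacing the signs by standard Gaussian variables defines the Gaussian cotype constant. Let
$$R_N=\sup\big\{K^{(2)}(T)/\pi_{2,1}(T):\ 0\ne T:\ell_\infty^N\to Y\big\}.$$
Let $R_N^*\ge R_N$ be the same supremum over all nonzero operators of rank at most $N$ on all spaces $C(K)$.

### Previously known results

Montgomery-Smith and Talagrand [MT] proved that $R_N\le C\ln\ln N$. They recorded the lower bound $c\sqrt{\ln\ln N}$, which comes from [T1], and asked: *what is the asymptotic behavior of $R_N$?*

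Montgomery-Smith [Mo] proved the upper bound $C\sqrt{\ln\ln N}$ for the Gaussian analogue of $R_N$. Talagrand showed that, for operators on $\ell_\infty^N$, the Rademacher cotype constant is equivalent to the maximum of the Gaussian cotype constant and the $(q,1)$-summing norm; see [T2] and [T3, §19.1]. This equivalence also follows from the Bednorz–Latała theorem [BL]. Together these results give
$$c\sqrt{\ln\ln N}\le R_N\le C\sqrt{\ln\ln N}.\tag{1}$$
To my knowledge, (1) is the best previous estimate. It does not decide whether $R_N/\sqrt{\ln\ln N}$ converges.

For $q>2$, Maurey [Ma] proved that
$$\mathcal M_q=\sup\big\{K^{(q)}(T):\ T:C(K)\to Y,\ \pi_{q,1}(T)\le1\big\}$$
is finite, where the supremum is also over $K$ and $Y$.

### New results

**Theorem 1.** *As $N\to\infty$, both $R_N^2$ and $(R_N^*)^2$ are of the form*
$$\frac{\ln\ln N}{2\pi}+O(\ln\ln\ln N).$$
*In particular, both $R_N$ and $R_N^*$ equal $\sqrt{\ln\ln N/(2\pi)}+o(1)$. The same statements hold for Gaussian cotype 2.*

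Thus the multiplicative gap in (1) is replaced by an additive error tending to zero. Some restriction on the domain is necessary: Wu [W] constructs operators on other $N$-dimensional spaces with $K^{(2)}/\pi_{2,1}\ge c(N/\ln N)^{1/4}$.

The upper bound follows from an inequality in which no dimension appears.

**Theorem 2.** *Let $2\le q<\infty$ and $\rho\ge16$. If $T:C(K)\to Y$ satisfies $\pi_{q,2}(T)\le\rho\,\pi_{q,1}(T)<\infty$, then*
$$K^{(q)}(T)\le\Big(\frac{\ln\rho}{\pi}+C\ln\ln\rho\Big)^{1/2}\pi_{q,1}(T).$$
*For $q=2$ the coefficient $1/\pi$ is best possible.*

**Theorem 3.** *As $q\downarrow2$,*
$$\mathcal M_q^2=\frac1{2\pi}\ln\frac1{q-2}+O\Big(\ln\ln\frac1{q-2}\Big).$$

### Method

The proofs use neither majorizing measures nor a decomposition theorem for Bernoulli processes. Section 2 compares a sparse random vector with $\varepsilon$, with constant tending to 1. Section 3 constructs a change of density to which this comparison applies. Section 4 deduces the upper bounds, and Section 5 constructs matching examples.

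Several ingredients adapt classical ideas. Section 2 uses the truncated second moment method for likelihood ratios, familiar from Ingster's work on detection problems, with a truncation at every scale as in the theory of branching random walks. It also uses imaginary Riesz products, which go back to Salem and Zygmund. Lemma 6 is Pisier's extremal argument [P]. The Fréchet-type variables in Lemma 7 play a role similar to that of stable variables in Maurey–Nikishin factorization.

Apart from elementary facts, we use Kahane's inequality $(\mathbb E\|\varepsilon\|^2)^{1/2}\le C\,\mathbb E\|\varepsilon\|$, valid for every seminorm. For Theorem 3 we also use Pisier's factorization theorem, stated in Section 4.

## 2. A comparison lemma

Throughout, $I$ is a finite set. Given an integer $r\ge1$, put, for integers $k>r$,
$$s_k=\tfrac16(r/k)^{1/4},\qquad b_k=2k(1-3s_k)=2k-r^{1/4}k^{3/4}.$$
The sequence $(b_k)$ is increasing, and $k\le b_k\le2k-1$.

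**Lemma 4.** *There is a universal $r_0\ge3$ such that the following holds for all integers $r\ge r_0$. Let $(\Omega,\mu)$ be a measure space with $\mu(\Omega)\le1$. For $i\in I$, let $\theta_i:\Omega\to(-1,1)$ and $\kappa_i:\Omega\to\{r,r+1,\dots\}$ be measurable. Assume that:*

* *(a) $\mu(\kappa_i=k)\le e^{-k}$ for all $i\in I$ and $k>r$;*
* *(b) $\sum_{i:\,\kappa_i=r}\theta_i^2\le\frac14$ at every point;*
* *(c) $\sum_{i:\,r<\kappa_i\le k}\theta_i^2/(1-\theta_i^2)\le b_k$ at every point, for all $k>r$.*

*Then every seminorm on $\mathbb R^I$ satisfies*
$$\int\|\theta(\omega)\|\,d\mu(\omega)\le(1+Ce^{-cr})\,\mathbb E\|\varepsilon\|.$$

*Proof.* By adding a point at which $\theta=0$ and all $\kappa_i=r$, we may assume that $\mu$ is a probability measure. In this proof, $\mathbb E$ acts on $\varepsilon$ only.

Since $ks_k^2=\sqrt{rk}/36\ge(r+\sqrt k)/72$, we have
$$\gamma:=\sum_{k>r}k^2e^{-ks_k^2}\le Ce^{-cr}.$$
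Choose $r_0$ so that $\gamma\le1/2$ for $r\ge r_0$.

**Step 1: a density with mean $\theta$.** Fix $\omega$, and define functions of $\varepsilon$ by
$$P=1+\tfrac12\operatorname{Im}\prod_{\kappa_i=r}\big(1+2\sqrt{-1}\,\theta_i\varepsilon_i\big),\qquad Q=\prod_{\kappa_i>r}(1+\theta_i\varepsilon_i),\qquad D=PQ.$$
By (b), the complex product has modulus at most $e^{1/2}<2$. Hence $0\le D\le2Q$.

Write $\widehat D(S)=\mathbb E[D\prod_{i\in S}\varepsilon_i]$. Expanding the products gives
$$\mathbb ED=1,\qquad \mathbb E[D\varepsilon_i]=\theta_i,\qquad|\widehat D(S)|\le\prod_{i\in S}2|\theta_i|.\tag{2}$$
The imaginary part contains only monomials of odd degree. Therefore
$$\widehat D(S)=0\quad\text{if }\ \emptyset\ne S\subset\{i:\kappa_i=r\}\ \text{ and $|S|$ is even}.\tag{3}$$

**Step 2: truncation.** Put $Q_k=\prod_{r<\kappa_i\le k}(1+\theta_i\varepsilon_i)$ and
$$\widetilde D=D\cdot\mathbf 1\{Q_k\le e^{k(1-s_k)}\text{ for all }k>r\}.$$
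For $0\le s\le1$ and $j\ge1$ we have $|\binom{1+s}{2j}|\le\binom{1+s}2$. The binomial series therefore gives
$$\mathbb E(1+t\varepsilon_i)^{1+s}\le1+\frac{s(1+s)}2\,\frac{t^2}{1-t^2}\qquad(|t|<1).$$
Take $s=s_k$. By independence and (c),
$$\mathbb E[DQ_k^s]=\mathbb EQ_k^{1+s}\le e^{s(1+s)(1-3s)k}\le e^{s(1-2s)k}.$$
Markov's inequality gives $\mathbb E[D\,\mathbf 1\{Q_k>e^{k(1-s)}\}]\le e^{-ks^2}$. Summing over $k$, we obtain
$$\mathbb E(D-\widetilde D)\le\gamma.\tag{4}$$

**Step 3: overlaps.** Consider pairs $(\omega,\omega')$, and let primes denote evaluation at $\omega'$. For $k\ge r$ and $l>r$ put
$$O_k=\sum_{i:\,\max(\kappa_i,\kappa_i')>k}|\theta_i\theta_i'|,\qquad A_l(\omega,\omega')=\sum_{i:\,\kappa_i\le l,\ \kappa_i'=l}|\theta_i\theta_i'|.$$
By (b) and (c), $\sum_{\kappa_i\le l}\theta_i^2\le2l$ everywhere. So Cauchy–Schwarz gives
$$A_l^2\le2l\sum_{\kappa_i\le l}\theta_i^2\,\mathbf 1\{\kappa_i'=l\}.$$
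Integrating in $\omega'$ and using (a), we get $\|A_l\|_{L_2(\mu\otimes\mu)}\le2le^{-l/2}$. Since $O_k\le\sum_{l>k}(A_l(\omega,\omega')+A_l(\omega',\omega))$, it follows that
$$\|O_k\|_{L_2(\mu\otimes\mu)}\le Cke^{-k/2}.\tag{5}$$

Let $U=U(\omega,\omega')$ be the least $k\ge r$ with $O_k\le1$. If $U=k>r$, then $O_{k-1}>1$. Thus
$$(\mu\otimes\mu)(U=k)\le Ck^2e^{-k}\qquad(k>r).\tag{6}$$

**Step 4: the second moment.** Define
$$Z(\varepsilon)=\frac12\int\big(\widetilde D(\varepsilon)+\widetilde D(-\varepsilon)\big)\,d\mu,\qquad W(\omega,\omega')=\frac12\sum_\pm\mathbb E\big[\widetilde D(\varepsilon)\widetilde D'(\pm\varepsilon)\big].$$
Then $\mathbb EZ^2=\iint W\,d\mu\,d\mu$.

Suppose first that $U=r$. By (b), $\sum_i|\theta_i\theta_i'|\le O_r+\frac14\le\frac54$. Using $0\le\widetilde D\le D$, Parseval's identity, (2) and (3), we get
$$W\le\sum_{|S|\text{ even}}\widehat D(S)\widehat{D'}(S)\le1+\Big(\sum_{\kappa_i>r}4|\theta_i\theta_i'|\Big)\prod_{j\in I}\big(1+4|\theta_j\theta_j'|\big)\le1+4e^5O_r.$$

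Suppose next that $U=k>r$. We have
$$\widetilde D(\varepsilon)\le2e^{k(1-s_k)}\prod_{\kappa_i>k}(1+\theta_i\varepsilon_i),\qquad\widetilde D'(\pm\varepsilon)\le2\prod_{\kappa_i'>r}(1\pm\theta_i'\varepsilon_i).$$
Multiplying and taking expectations gives
$$W\le4e^{k(1-s_k)}e^{O_k}\le4e\cdot e^{k(1-s_k)}.$$

Now (5) and (6) yield
$$\mathbb EZ^2\le1+Cre^{-r/2}+C\sum_{k>r}k^2e^{-ks_k}\le1+Ce^{-cr}.$$
Also $\mathbb EZ\ge1-\gamma$ by (4). Hence
$$\big(\mathbb E(Z-1)^2\big)^{1/2}\le Ce^{-cr}.\tag{7}$$

**Step 5: conclusion.** Put $\sigma=\mathbb E\|\varepsilon\|$. Fix $\omega$, and choose $v\in\mathbb R^I$ with $|\langle v,\cdot\rangle|\le\|\cdot\|$ and $\langle v,\theta\rangle=\|\theta\|$. Kahane's inequality gives
$$|v|_2=(\mathbb E\langle v,\varepsilon\rangle^2)^{1/2}\le C\sigma.$$

Under the density $Q$ the signs are independent, so $\langle v,\varepsilon\rangle$ has variance at most $|v|_2^2$. Since $D\le2Q$, its variance under $D$ is at most $2|v|_2^2$. Its mean under $D$ is $\|\theta\|$, by (2). By (4) and Cauchy–Schwarz,
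$$\mathbb E[(D-\widetilde D)\langle v,\varepsilon\rangle]\le\gamma\|\theta\|+\sqrt{2\gamma}\,|v|_2 .$$
Consequently, at every $\omega$,
$$(1-\gamma)\|\theta\|\le\mathbb E[\widetilde D\,\|\varepsilon\|]+C\sqrt\gamma\,\sigma.$$

Integrate in $\omega$. Since the seminorm is even, the first term on the right becomes $\mathbb E[Z\|\varepsilon\|]$. By (7) and Kahane's inequality, this is at most $(1+Ce^{-cr})\sigma$. ∎

## 3. A change of density

In this section, $f_i\in L_1(\lambda)$, $i\in I$, are functions satisfying
$$\int\max_i\alpha_i|f_i|\,d\lambda\le|\alpha|_2\qquad\text{for all }\alpha\in[0,\infty)^I.\tag{H}$$
We fix numbers $\beta_i>0$ with $\sum\beta_i^2=1$, and put
$$F=(\beta_if_i)_{i\in I},\qquad M=\max_i\beta_i|f_i|.$$
We discard the set on which all $f_i$ vanish, so that $M>0$ everywhere.

**Proposition 5.** *If (H) holds and $\int|F|_2\,d\lambda\le\rho$, where $\rho\ge16$, then every seminorm on $\mathbb R^I$ satisfies*
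$$\int\|F\|\,d\lambda\le\Big(\frac{\ln\rho}\pi+C\ln\ln\rho\Big)^{1/2}\mathbb E\|\varepsilon\|.$$

We need two lemmas. The first will give condition (a) of Lemma 4.

**Lemma 6.** *There is $g\ge0$ with $\int g\,d\lambda\le1$ and the following property. If $\delta>0$ and $h$ is a positive integrable function with $h\ge\delta g$, then*
$$\int_{\{f_i^2\ge zh^2\}}h\,d\lambda\le\frac2{\delta z}\qquad(i\in I,\ z>0).$$

*Proof.* Let $\alpha$ maximize the left side of (H) subject to $|\alpha|_2\le1$. Put $g=\max_j\alpha_j|f_j|$, so that $\int g\le1$. By maximality and homogeneity, for $t\ge0$,
$$\int\max(g,t|f_i|)\le\sqrt{1+t^2}\int g\le\int g+\frac{t^2}2.$$
Hence $t\int_B|f_i|-\int_Bg\le t^2/2$ for every measurable set $B$. Taking $t=\int_B|f_i|$ gives $(\int_B|f_i|)^2\le2\int_Bg$.

For $B=\{f_i^2\ge zh^2\}$, this yields $z(\int_Bh)^2\le(2/\delta)\int_Bh$. ∎

The second lemma will give conditions (b) and (c). It is the source of the number $\pi$.

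**Lemma 7.** *Let $\Psi:[0,\infty)\to[0,\infty)$ be bounded, nondecreasing, left-continuous, and zero near $0$. Suppose that*
$$V:=\frac1\pi\int_0^\infty\Psi(z)\,\frac{dz}{z^2}\ge1.$$
*Then there is a measurable function $y\ge0$ with the following properties.*

* *(i) $\big(\int\sqrt{y^2+2M^2}\,d\lambda\big)^2\le V+2\ln V+8$.*
* *(ii) Let $0<\delta<1/2$ and $h>0$. At any point where $y\le(1-2\delta)h$, there is $u\in[\delta^2,\delta^{-2}]$ such that $\sum_i\beta_i^2\,\Psi(uf_i^2/h^2)\le u$.*

*Proof.* Let $\alpha_i\ge0$ be independent random variables with
$$\mathbb P(\alpha_i\le a)=\exp\big(-\beta_i^2\Psi(a^{-2})/\pi\big)\qquad(a>0).$$
The assumptions on $\Psi$ ensure that these are distribution functions. We have
$$\mathbb E\alpha_i^2\le\frac{\beta_i^2}\pi\int_0^\infty\Psi(1/x)\,dx=\beta_i^2V.$$
Define $y(\omega)=\mathbb E\max_i\alpha_i|f_i(\omega)|$.

(i) Apply (H) to the coefficients $\max(\alpha_i,t\beta_i)$. With Jensen's inequality, this gives
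$$\int\max(y,tM)\,d\lambda\le\mathbb E\sqrt{|\alpha|_2^2+t^2}\le\sqrt{V+t^2}\qquad(t\ge0).$$
Let $\xi\ge1$ be a random variable with $\mathbb P(\xi>t)=t^{-2}$ for $t\ge1$. Then $\mathbb E\max(y,\xi M)$ equals $y+M^2/y$ if $y\ge M$, and equals $2M$ otherwise. In both cases it is at least $\sqrt{y^2+2M^2}$. Therefore
$$\int\sqrt{y^2+2M^2}\,d\lambda\le\mathbb E\sqrt{V+\xi^2}=\sqrt{V+1}+\int_1^\infty\frac{dt}{t\sqrt{V+t^2}}\le\sqrt V+\frac{2+\ln V}{\sqrt V}.$$
For the last inequality, split the integral at $\sqrt V$. Now square, and use $2+\ln V\le2\sqrt V$.

(ii) By independence,
$$\frac yh=\int_0^\infty\Big[1-\exp\Big(-\frac1\pi\sum_i\beta_i^2\,\Psi\Big(\frac{f_i^2}{x^2h^2}\Big)\Big)\Big]dx.$$
Integration by parts and the substitution $t=1/x$ give
$$\int_0^\infty\big(1-e^{-1/(\pi x^2)}\big)\,dx=\frac2\pi\int_0^\infty e^{-t^2/\pi}\,dt=1.$$
If no $u$ as in (ii) existed, we would have
$$\frac yh\ge\int_\delta^{1/\delta}\big(1-e^{-1/(\pi x^2)}\big)\,dx\ge1-\delta-\frac\delta\pi>1-2\delta,$$
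a contradiction. ∎

*Proof of Proposition 5.* Let $r\ge r_0$ be an integer, to be chosen at the end. Put
$$\delta=e^{-r/2}<\tfrac14,\qquad J=\lceil\rho^2e^r\rceil.$$

**Step 1: the function $\Psi$.** Let $d_k=1/b_k-1/b_{k+1}$ for $r<k<J$, and let $d_J=1/b_J$. These numbers are positive, and $\sum_{l=k}^Jd_l=1/b_k$. Define
$$\Psi(z)=8\cdot\mathbf 1_{\{z>e^{-r}/8\}}\min(z,e^{3r+1})+\mathbf 1_{\{z>1\}}\sum_{k=r+1}^Jd_k\min(z,e^{k+2r+1}).$$
For $0<a\le A$ we have $\int_a^\infty\min(z,A)z^{-2}\,dz=1+\ln(A/a)$. Summation by parts therefore gives
$$\pi V=8(4r+2+\ln8)+\frac{3r+3}{b_{r+1}}+\sum_{k=r+2}^J\frac1{b_k}.$$
Since $1/b_k\le(1+(r/k)^{1/4})/(2k)$, the last sum is at most $\frac12\ln J+2$. Hence
$$1\le V\le\frac{\ln\rho}\pi+Cr.\tag{8}$$

**Step 2: the density.** Take $g$ from Lemma 6 and $y$ from Lemma 7. Set
$$h=\frac{\max(y,M)}{1-2\delta}+\delta g+\frac\delta\rho|F|_2,\qquad m=\sqrt{h^2+M^2},\qquad\Lambda=\max\Big(1,\int m\,d\lambda\Big).$$
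Then $m\le\sqrt2\,h$. Also
$$m\le\frac{\sqrt{y^2+2M^2}}{1-2\delta}+\delta g+\frac\delta\rho|F|_2,$$
so Lemma 7(i) gives
$$\Lambda^2\le(1+C\delta)(V+2\ln V+8).\tag{9}$$

Define
$$d\mu=\frac m\Lambda\,d\lambda,\qquad\theta=\frac Fm,\qquad z_i=\frac{f_i^2}{h^2},$$
and let $\kappa_i$ be the least integer $k\ge r$ with $z_i<e^{k+r+1}$. Then $\mu$ has mass at most $1$, $|\theta_i|<1$, and
$$\theta_i^2\le\frac{\theta_i^2}{1-\theta_i^2}=\frac{F_i^2}{m^2-F_i^2}\le\beta_i^2z_i.\tag{10}$$

**Step 3: the hypotheses of Lemma 4.** If $\kappa_i=k>r$, then $z_i\ge e^{k+r}$. By Lemma 6 and $r\ge3$,
$$\mu(\kappa_i=k)\le\frac{2\sqrt2}{\delta e^{k+r}}\le e^{-k}.$$
This is (a).

Now fix a point. By Lemma 7(ii), there is $u\in[e^{-r},e^r]$ with
$$\sum_i\beta_i^2\Psi(uz_i)\le u.\tag{11}$$

If $\kappa_i=r$ and $z_i>1/8$, then $e^{-r}/8<uz_i<e^{3r+1}$, so $\Psi(uz_i)\ge8uz_i$. By (11), these indices contribute at most $1/8$ to $\sum\beta_i^2z_i$. The indices with $z_i\le1/8$ also contribute at most $1/8$. With (10), this proves (b).

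If $r<\kappa_i\le k\le J$, then $1<uz_i<e^{k+2r+1}$, so $\Psi(uz_i)\ge uz_i/b_k$. Thus (10) and (11) prove (c) for $k\le J$. For $k>J$, condition (c) follows from (10) and
$$\sum_i\beta_i^2z_i=\frac{|F|_2^2}{h^2}\le\frac{\rho^2}{\delta^2}\le J\le b_k.$$

**Step 4: conclusion.** Lemma 4 gives
$$\int\|F\|\,d\lambda=\Lambda\int\|\theta\|\,d\mu\le\Lambda(1+Ce^{-cr})\,\mathbb E\|\varepsilon\|.$$
Take $r=\lceil C_1\ln\ln\rho\rceil$, where the universal constant $C_1$ is so large that $r\ge r_0$ and $\max(\delta,e^{-cr})\le1/\ln\rho$. This is possible because $\ln\ln\rho\ge1$. By (8) and (9),
$$\Lambda^2(1+Ce^{-cr})^2\le\frac{\ln\rho}\pi+C\ln\ln\rho.\qquad∎$$

## 4. The upper bounds

### The inequality of Theorem 2

Normalize so that $\pi_{q,1}(T)=1$, and let $(x_i)_{i\in I}\subset C(K)$. Deleting vectors does not increase the Rademacher average, so we may assume that all $Tx_i\ne0$.

Choose unit functionals $y_i^*$ with $y_i^*(Tx_i)=\|Tx_i\|$. Write the measures $T^*y_i^*$ as $\varphi_i\,d\lambda$, where $\lambda=\sum_i|T^*y_i^*|$. For $t\in\mathbb R^I$ and $p\in\{1,2\}$,
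$$\int|(t_i\varphi_i)_i|_{p'}\,d\lambda=\sup\Big\{\sum_it_i\,y_i^*(Tu_i):\ u_i\in C(K),\ \sum_i|u_i|^p\le1\Big\}\le\pi_{q,p}(T)\,|t|_{q'}.\tag{12}$$
The equality is the usual duality for vector measures. Indeed, every Borel map into the unit ball of $\ell_p^I$ is an $L_1(\lambda)$-limit of continuous maps into that ball: approximate it by continuous maps, and compose these with the Euclidean projection onto the ball.

Choose $a_i>0$ with $|a|_{q'}=1$ and $\sum a_i\|Tx_i\|=(\sum\|Tx_i\|^q)^{1/q}$. Put
$$\beta_i=a_i^{q'/2},\qquad f_i=a_i\varphi_i/\beta_i.$$
Then $\sum\beta_i^2=1$ and $F=(a_i\varphi_i)_i$. Since $q'\le2$, Jensen's inequality gives, for $\alpha\in[0,\infty)^I$,
$$|(\alpha_ia_i/\beta_i)_i|_{q'}=\Big(\sum_i\beta_i^2(\alpha_i/\beta_i)^{q'}\Big)^{1/q'}\le|\alpha|_2.$$
So (12) with $p=1$ gives (H), and (12) with $p=2$ gives $\int|F|_2\,d\lambda\le\rho$. Finally,
$$\Big(\sum_i\|Tx_i\|^q\Big)^{1/q}=\int\sum_iF_i(\omega)x_i(\omega)\,d\lambda(\omega).\tag{13}$$
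The right side is at most $\int\|F\|\,d\lambda$ for the seminorm $\|t\|=\|\sum t_ix_i\|_\infty$. Proposition 5 completes the proof. ∎

### The upper bound in Theorem 1

We use an estimate of the type studied by Jameson [J], and include its short proof.

**Lemma 8.** *If $T:C(K)\to Y$ has rank at most $N$, then $\pi_2(T)\le2\sqrt{1+2\ln N}\;\pi_{2,1}(T)$.*

*Proof.* Let $\pi_{2,1}(T)=1$ and $\sum x_i^2\le1$. Use the construction above with $q=2$. Then (H) holds, and by (13) it suffices to bound $\int|F|_2\,d\lambda$.

The functions $f_i=\varphi_i$ lie in the unit ball of a subspace of $L_1(\lambda)$ of dimension at most $N$. Let $(e_j)$ be an Auerbach basis of this subspace, and put $G=\sum_j|e_j|$. Then $|f_i|\le G$ and $\int G\le N$.

Take $g$ from Lemma 6, and put $h=g+G/N$. Then $\int h\le2$ and $f_i^2/h^2\le N^2$. Lemma 6 with $\delta=1$ gives
$$\int\frac{f_i^2}h\,d\lambda=\int_0^{N^2}\Big(\int_{\{f_i^2\ge zh^2\}}h\,d\lambda\Big)dz\le2+4\ln N.$$
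By Cauchy–Schwarz,
$$\Big(\int|F|_2\Big)^2\le\Big(\int h\Big)\sum_i\beta_i^2\int\frac{f_i^2}h\le4(1+2\ln N).\qquad∎$$

Apply Theorem 2 with $\rho=2\sqrt{1+2\ln N}$. For large $N$ we obtain
$$R_N^2\le(R_N^*)^2\le\frac{\ln\ln N}{2\pi}+C\ln\ln\ln N.\tag{14}$$

The Gaussian cotype 2 constant of $T$ is at most $K^{(2)}(T)$. To see this, replace each $x_i$ by $n$ copies of $x_i/\sqrt n$, let $n\to\infty$, and apply the central limit theorem. So (14) also holds in the Gaussian case.

### The upper bound in Theorem 3

Let $2<q\le3$ and $\pi_{q,1}(T)=1$. Pisier's theorem ([P]; see also [MT, Theorem 5]) provides a probability measure $\nu$ on $K$ such that
$$\|Tx\|\le q^{1/q}\int_0^\infty\nu(|x|>t)^{1/q}\,dt\qquad(x\in C(K)).$$
If $\|x\|_\infty\le1$, Hölder's inequality gives
$$\|Tx\|\le q^{1/q}\Big(\int_0^1t\,\nu(|x|>t)\,dt\Big)^{1/q}\Big(\frac{q-1}{q-2}\Big)^{1-1/q}\le\frac C{\sqrt{q-2}}\Big(\int x^2\,d\nu\Big)^{1/q}.$$
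Summing $q$-th powers over a family with $\sum x_i^2\le1$, we get $\pi_{q,2}(T)\le C(q-2)^{-1/2}$. Theorem 2 now gives the upper bound in Theorem 3.

## 5. Matching examples

**Proposition 9.** *For every large $N$ there are a nonzero operator $T:\ell_\infty^N\to\ell_\infty^N$ and vectors $x_1,\dots,x_N$, not all zero, such that*
$$\sum_{i=1}^N\|Tx_i\|^2\ge\Big(\frac{\ln\ln N}{2\pi}-C\ln\ln\ln N\Big)\,\pi_{2,1}(T)^2\,\Big(\mathbb E\Big\|\sum_{i=1}^N\xi_ix_i\Big\|_\infty\Big)^2.$$
*Here $(\xi_i)$ may be either independent signs or independent standard Gaussian variables.*

*Proof.* Put
$$L=\lfloor\ln\ln N\rfloor-1,\qquad\eta=1/L,\qquad\mathcal U=\eta\mathbb Z\cap[L^2,e^L].$$
Thus $2e^L\le\ln N\le e^{L+2}$ and $|\mathcal U|\le Le^L$.

For $u\in\mathcal U$, let $p_u=e^{-u}$, and take disjoint sets $\Omega_u$ of sizes $n_u=\lceil e^{2L+u}\rceil$. Their total size is at most $2Le^{3L}\sqrt N\le N$. We may therefore regard them as sets of coordinates of the domain $\ell_\infty^N$.

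**Step 1: a random set system.** For each $\omega\in\Omega_u$, choose $S_\omega\subset\{1,\dots,N\}$ by including each point with probability $p_u$. All choices are independent. We claim that, with positive probability, the following hold for all $u\in\mathcal U$:
$$|S_\omega|\ge(1-\eta)Np_u\qquad\text{for all }\omega\in\Omega_u,\tag{15}$$
$$\#\{\omega\in\Omega_u:S_\omega\cap A\ne\emptyset\}\le(1+\eta)\,n_u\big(1-(1-p_u)^{|A|}\big)\qquad\text{for all }A\subset\{1,\dots,N\}.\tag{16}$$

We use Chernoff's bounds. For a binomial variable $X$ with mean $m$, each of the events $X<(1-\eta)m$ and $X>(1+\eta)m$ has probability at most $e^{-\eta^2m/3}$.

Since $Np_u\ge\sqrt N$, the probability that (15) fails somewhere is at most $Ne^{-\eta^2\sqrt N/3}=o(1)$.

Inequality (16) is automatic if $A=\emptyset$. It is also automatic if $|A|p_u>L$, because $(1+\eta)(1-e^{-L})\ge1$. In the remaining case its left side is binomial, with mean
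$$n_u\big(1-(1-p_u)^{|A|}\big)\ge\frac{n_u|A|p_u}{1+|A|p_u}\ge\frac{e^{2L}|A|}{1+L}.$$
For large $N$ we have $e^{2L}/(3L^2(1+L))\ge3\ln N$. So the failure probability for given $u$ and $A$ is at most $N^{-3|A|}$. The total is at most $|\mathcal U|\sum_{j\ge1}N^{-2j}=o(1)$.

This proves the claim. Fix sets satisfying (15) and (16).

**Step 2: the operator and the vectors.** Let $a_u=(2u)^{-1/2}$. Comparison with an integral gives
$$\Sigma:=\sum_{u\in\mathcal U}a_u^2\ge\frac L2\,(L-2\ln L).\tag{17}$$
For $\omega\in\Omega_u$ define
$$x_i(\omega)=\frac{a_u}{\sqrt{|S_\omega|}}\,\mathbf 1_{\{i\in S_\omega\}},\qquad f_i(\omega)=\frac{a_u}{n_u\sqrt{p_u}}\,\mathbf 1_{\{i\in S_\omega\}}.$$
Let both vanish on all other coordinates, and put $(Tx)_i=\sum_\omega f_i(\omega)x(\omega)$. By (15),
$$\Big(\sum_i\|Tx_i\|^2\Big)^{1/2}\ge\frac1{\sqrt N}\sum_i(Tx_i)_i=\sum_u\frac{a_u^2}{n_u}\sum_{\omega\in\Omega_u}\sqrt{\frac{|S_\omega|}{Np_u}}\ge\sqrt{1-\eta}\;\Sigma.\tag{18}$$

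**Step 3: the average.** For $\omega\in\Omega_u$ we have $\sum_ix_i(\omega)^2=1/(2u)$. Hence
$$\mathbb P\Big(\Big|\sum_i\xi_ix_i(\omega)\Big|>t\Big)\le2e^{-ut^2}.$$
For $t\ge1$, a union bound gives
$$\mathbb P\Big(\Big\|\sum_i\xi_ix_i\Big\|_\infty>t\Big)\le4e^{2L}\sum_{u\in\mathcal U}e^{-u(t^2-1)}\le e^{4L-2L^2(t-1)}.$$
Integrating this bound from $t=1+2/L$, we obtain
$$\mathbb E\Big\|\sum_i\xi_ix_i\Big\|_\infty\le1+\frac3L.\tag{19}$$

**Step 4: the summing norm.** Let $w_j\in\ell_\infty^N$ satisfy $\sum_j|w_j|\le1$, and let $t_j\ge0$ satisfy $\sum t_j^2=1$. Choose indices $i(j)$ with $\|Tw_j\|=|(Tw_j)_{i(j)}|$. Put $\alpha_i=\max\{t_j:i(j)=i\}$, with $\max\emptyset=0$. Then $|\alpha|_2\le1$, and
$$\sum_jt_j\|Tw_j\|\le\sum_\omega\max_i\alpha_if_i(\omega)=\sum_u\frac{a_u}{\sqrt{p_u}}\cdot\frac1{n_u}\sum_{\omega\in\Omega_u}\max_{i\in S_\omega}\alpha_i.$$

Let $(\alpha_k^*)$ be the nonincreasing rearrangement of $\alpha$. Apply (16) to the sets $\{i:\alpha_i>t\}$ and integrate in $t$. This gives
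$$\frac1{n_u}\sum_{\omega\in\Omega_u}\max_{i\in S_\omega}\alpha_i\le(1+\eta)\sum_{k}\alpha_k^*\,p_u(1-p_u)^{k-1}.$$
By Cauchy–Schwarz in $k$,
$$\pi_{2,1}(T)^2\le(1+\eta)^2\sum_{k\ge1}\Big(\sum_ua_u\sqrt{p_u}\,(1-p_u)^{k-1}\Big)^2=(1+\eta)^2\sum_{u,v}\frac{a_ua_v\sqrt{p_up_v}}{p_u+p_v-p_up_v}.$$

We estimate this as in Schur's proof of Hilbert's inequality. Since $p_u\le\eta$, the denominator is at least $(1-\eta)(p_u+p_v)$. Moreover,
$$\frac{\sqrt{p_up_v}}{p_u+p_v}=\frac1{2\cosh((u-v)/2)},$$
and
$$\sum_{t\in\eta\mathbb Z}\frac1{2\cosh(t/2)}\le\frac12+\frac1\eta\int_{\mathbb R}\frac{dt}{2\cosh(t/2)}=\frac12+\pi L.$$
Using $a_ua_v\le(a_u^2+a_v^2)/2$, we conclude that
$$\pi_{2,1}(T)^2\le(1+C/L)\,\pi L\,\Sigma.\tag{20}$$

Combining (17)–(20) gives
$$\frac{\sum_i\|Tx_i\|^2}{\pi_{2,1}(T)^2\,\big(\mathbb E\|\sum_i\xi_ix_i\|_\infty\big)^2}\ge\Big(1-\frac CL\Big)\frac\Sigma{\pi L}\ge\frac{L-2\ln L}{2\pi}-C.\qquad∎$$

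### Completion of the proofs

**Theorem 1.** Proposition 9 and (14) give the asymptotic formula for the squares, in both the Rademacher and the Gaussian case. Taking square roots gives
$$R_N=\sqrt{\frac{\ln\ln N}{2\pi}}+O\Big(\frac{\ln\ln\ln N}{\sqrt{\ln\ln N}}\Big),$$
and the same formula for $R_N^*$ and for the Gaussian analogues.

**Theorem 2.** Only the optimality statement remains. If the coefficient $1/\pi$ could be lowered for $q=2$, then Lemma 8 would lower the coefficient $1/(2\pi)$ in (14). This would contradict Proposition 9.

**Theorem 3.** Only the lower bound remains. For $q$ close to $2$, put
$$\tau=\ln\frac1{q-2},\qquad N=\Big\lfloor\exp\frac1{(q-2)\tau}\Big\rfloor.$$
Then $\ln\ln N=\tau-\ln\tau+o(1)$ and $N^{1/q-1/2}\ge1-1/\tau$.

Take $T$ and $x_1,\dots,x_N$ from Proposition 9. We have $\pi_{q,1}(T)\le\pi_{2,1}(T)$ and
$$\Big(\sum_i\|Tx_i\|^q\Big)^{1/q}\ge N^{1/q-1/2}\Big(\sum_i\|Tx_i\|^2\Big)^{1/2}.$$
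Hence $\mathcal M_q^2\ge\tau/(2\pi)-C\ln\tau$, as required. ∎
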